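\documentclass{amsart}
\usepackage{fullpage,enumerate,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\vp}{\varphi}
\newcommand{\Brig}{\mathbb{B}^+_{F,\mathrm{rig}}}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\hyp}[1]{\smallskip\noindent\underline{\textbf{(#1)}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tam}{Tam}

\begin{document}

\title[Tamagawa numbers and the dual exponential map]{Bounding Tamagawa numbers over cyclotomic towers by the dual exponential map}
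\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lei's upper bound for the Tamagawa numbers of a crystalline representation along the cyclotomic tower. The proof passes to the Tate dual and constructs enough cohomology classes there. It improves the bound for modular forms. We also show by an example that one range of the explicit constants allowed by Lei has to be excluded.
\end{abstract}

\maketitle

\section{Introduction}

Tamagawa numbers appear as local factors in the conjecture of Bloch and Kato \cite{BK} on special values of $L$-functions. The factor at $p$ compares integral Galois cohomology with a lattice in the tangent space, and it is difficult to compute over ramified fields.

Let $p$ be an odd prime, $F/\Qp$ a finite unramified extension and $F_n=F(\mu_{p^n})$. Let $T$ be a $G_F$-stable lattice in a crystalline representation $V$ with Hodge--Tate weights in $[a,b]$, where $a\le0<b$. We assume the hypotheses (H.FL), (H.eigen) and (H.tor) of \cite{Lei}, which are recalled in \S\ref{S:Tam}. Put $D=\Dcris(T)$, let $d'$ be the $\Zp$-rank of $D/\Fil^0D$ and let $\omega_n$ generate $\det_{\Zp}(\calO_{F_n}\otimes_{\calO_F}D/\Fil^0D)$. Choose integers $1\le r\le b$ and $s_1,s_2\ge0$ with
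\begin{equation}\label{eq:constants}
(p^r\vp)^kD\subset p^{-s_1}D\quad(k\ge0),\qquad(1-\vp)^{-1}D\subset p^{-s_2}D.
\end{equation}
Write $x_{(p)}=p^{\ord_p(x)}$. The main result of Lei is the inequality, for $n\ge1$,
\begin{equation}\label{eq:Lei}
\Tam_{F_n,\omega_n}(T)\le\frac{p^{(r(p^{n-1}+p-2)+s_2(p-1)+s_1[F_n:F])d'}}{\det_{\Qp}(1-\vp|\Dcris(V))_{(p)}}.
\end{equation}
It is stated in \cite[(1.1)]{Lei} for some constants depending only on the integrality of $\vp$ (the names $s_1$ and $s_2$ are interchanged there), and in \cite[Corollary~5.8]{Lei} for all constants satisfying \eqref{eq:constants}. In \S\ref{S:bound} we prove
\begin{equation}\label{eq:main}
\Tam_{F_n,\omega_n}(T)\le\frac{p^{(|a|p^{n-1}+b-1+s_2)d'}}{\det_{\Qp}(1-\vp|\Dcris(V))_{(p)}}.
\end{equation}
This implies \eqref{eq:Lei} whenever $s_1\ge1$ or $|a|\le r$. Since $s_1$ can always be replaced by $\max(s_1,1)$, we obtain \cite[(1.1)]{Lei} for every $T$. The remaining case of \cite[Corollary~5.8]{Lei}, where $s_1=0$ and $|a|>r$, cannot be proved: we show in \S\ref{S:example} that \eqref{eq:Lei} is false there in general.

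As in the proofs of \cite[\S5.2]{Lei}, we compute $\Tam_{F_n,\omega_n}(T)$ from the image of $H^1_f(F_n,T)$ in $H^1_f(F_n,V)$. Counting the torsion subgroup as well multiplies it by $\#H^0(F_n,V/T)$. This factor is $1$ for the representations in \S\ref{S:compare}. In general it is bounded in terms of $\vp$, so that \cite[(1.1)]{Lei} also holds with the torsion counted, as long as $V$ has a positive Hodge--Tate weight (Appendix~\ref{S:torsion}).

Lei's method is to write an arbitrary class in $H^1_f(F_n,T)$ as an exponential with controlled denominators. For this he inverts Perrin-Riou's exponential map, using an explicit basis of the Wach module, the Mellin transform and congruences for logarithmic matrices. None of these is needed here. By Tate duality it suffices to \emph{exhibit} classes in $H^1(F_n,T^*(1))$ whose dual exponentials span a large lattice, and one formula, \eqref{eq:y} below, supplies the new classes at every level $n\ge2$. Besides duality, we use the basic properties of Wach modules and the formula of Cherbonnier and Colmez for the dual exponential map. Both are also used in \cite{Lei}.

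Several of our ingredients come from earlier work. Producing $\psi$-invariant elements by solving $(1-\vp)y=g$ with $\psi(g)=0$ goes back to Coleman \cite{Col} and Perrin-Riou \cite{PR}. Lemma~\ref{lem:lift} is due to Wach \cite{Wach}, and we follow Berger's proof of it \cite[\S I.2]{Ber02}. An index is estimated one trace kernel at a time in \cite[\S5]{Lei} as well. Wach modules were used by Benois and Berger \cite{BB} to determine the ratio of the Tamagawa numbers of $T$ and $T^*(1)$ over $F_n$, and by Lei, Loeffler and Zerbes \cite[Appendix~A]{LLZ} to study those of modular forms. An earlier upper bound, with exponent of order $np^n$, is due to Laurent; see \cite[\S6]{Lei}.

We collect the standard results that we need in \S\ref{S:notation}. The classes are constructed in \S\ref{S:psi} and the bounds are deduced in \S\ref{S:bound}. In \S\ref{S:compare} we give the counterexample and the application to modular forms. Neither \S\ref{S:compare} nor the appendix is used in the proof of \eqref{eq:main}.

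\section{Notation}\label{S:notation}

\subsection{Cyclotomic fields and power series}

Let $F_\infty=\bigcup F_n$ and $\Gamma=\Gal(F_\infty/F)$. The cyclotomic character $\chi$ identifies $\Gamma$ with $\Zp^\times$ and has Hodge--Tate weight $1$. Fix a compatible system $(\zeta_{p^n})_{n\ge0}$ of primitive $p^n$-th roots of unity, and put
\[
R_n=\Zp[\zeta_{p^n}],\qquad R_n^0=\ker(\Tr:R_n\to R_{n-1}),\qquad\varpi=\zeta_p-1.
\]
For $n\ge1$, the inverse different of $R_n$ is $p^{-n}\varpi R_n$, and $\varpi R_n$ has index $p^{p^{n-1}}$ in $R_n$. For $n\ge2$, the map $p^{-1}\Tr$ sends $R_n$ onto $R_{n-1}$, and its kernel $R_n^0$ is spanned by the primitive $p^n$-th roots of unity. At the first level, $R_1=\Zp\oplus R_1^0$ and $R_1^0$ is spanned by the $\zeta_p^j-\zeta_p$ with $1<j<p$. If $X$ and $Y$ are lattices in a $\Qp$-vector space, we write $(X:Y)=[X:X\cap Y]/[Y:X\cap Y]$.

Let $A=\calO_F[[\pi]]$ and let $\Brig\subset F[[\pi]]$ be the ring of series converging on the open unit disc. They carry an $F$-linear action of $\Gamma$ and a map $\vp$, semilinear for the Frobenius $\sigma$ of $F$, given by $\gamma(1+\pi)=(1+\pi)^{\chi(\gamma)}$ and $\vp(1+\pi)=(1+\pi)^p$. Put $t=\log(1+\pi)$ and $q=\vp(\pi)/\pi$. The left inverse $\psi:A\to A$ of $\vp$ is defined by
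\begin{equation}\label{eq:psi}
\vp\psi(f)=\frac1p\sum_{\eta^p=1}f(\eta(1+\pi)-1).
\end{equation}
In particular, $\psi((1+\pi)^j)=0$ if $p\nmid j$.

\subsection{Wach modules and the dual exponential map}

Let $U$ be a stable lattice in a crystalline representation of $G_F$ with Hodge--Tate weights in $[\alpha,\beta]$. Its $(\vp,\Gamma)$-module $\DD(U)$ is free over the $p$-adic completion of $A[1/\pi]$, and $\vp$ takes bases to bases. We have $(\DD(U)/p^k)^{\vp=1}=(U/p^k)^{G_{F_\infty}}$. The operator $\psi$ on $\DD(U)$ commutes with $\Gamma$ and satisfies $\psi(f\vp(x))=\psi(f)x$.

The Wach module $\NN(U)\subset\DD(U)$ has the following properties. See \cite[\S\S II--III]{Ber04}, where $\beta\le0$; the general case follows by twisting.
\begin{enumerate}[({W}1)]
\item $\NN(U)$ is the $A$-span of a basis of $\DD(U)$. It is stable under $\Gamma$, which acts trivially on $\NN(U)/\pi\NN(U)$. The functor $\NN$ is compatible with duals and tensor products.
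\item $\pi^\beta\NN(U)$ is stable under $\vp$, and $q^{-\alpha}\NN(U)$ is contained in the $A$-span $A\vp(\NN(U))$ of $\vp(\NN(U))$.
\item There is an embedding $\NN(U)\subset\Brig[\pi/t]\otimes_F\Dcris(U[1/p])$, which extends to the modules $A\vp^n(\NN(U))$ and respects $\vp$ and $\Gamma$. Evaluation at $\pi=0$, written $x\mapsto\bar x$, identifies $\NN(U)[1/p]/\pi$ with $\Dcris(U[1/p])$. It maps $\{x\in\NN(U)[1/p]:\vp(x)\in\NN(U)[1/p]\}$ onto $\Fil^0\Dcris(U[1/p])$.
\end{enumerate}
As in \cite{Lei}, the Dieudonn\'e module $\Dcris(U)$ is the lattice $\NN(U)/\pi\NN(U)$. We filter it by intersection with the filtration of $\Dcris(U[1/p])$.

For $n\ge0$, consider the map
\[
\Brig[\pi/t]\otimes\Dcris(U[1/p])\to F_n((t))\otimes\Dcris(U[1/p]),\qquad
f\otimes v\mapsto f^{\sigma^{-n}}(\zeta_{p^n}e^{t/p^n}-1)\otimes\vp^{-n}(v),
\]
and let $\theta_n(y)$ be the coefficient of $t^0$ in the image of $y$. The map $\theta_n$ is $\Zp[\Gamma]$-linear. If $x\in\NN(U)$, the image of $\vp^n(x)$ is the expansion of $x$ at $\pi=0$, which has no pole. Hence
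\begin{equation}\label{eq:theta}
\theta_n(f\vp^n(x))=f^{\sigma^{-n}}(\zeta_{p^n}-1)\otimes\bar x\qquad(f\in A,\ x\in\NN(U)).
\end{equation}

\begin{theorem}[Fontaine, Cherbonnier--Colmez]\label{thm:CC}
There is an isomorphism $y\mapsto(y_n)_n$ from $\DD(U)^{\psi=1}$ to $\varprojlim H^1(F_n,U)$, the limit being taken under corestriction. If $y\in\NN(U)$ and $\psi(y)=y$, then $\exp^*(y_n)=p^{-n}\theta_n(y)$ for all $n\ge1$.
\end{theorem}
\begin{proof}
See \cite[\S II.1 and IV.2.1]{CC} and \cite[Theorem~II.6]{Ber03}.
\end{proof}

The dual exponential takes values in $\Fil^0$ and turns corestriction into trace. So for such $y$ we have $\theta_n(y)\in F_n\otimes_{\calO_F}\Fil^0\Dcris(U)$ for $n\ge1$, and
\begin{equation}\label{eq:trace}
p^{-1}\Tr_{F_n/F_{n-1}}\theta_n(y)=\theta_{n-1}(y)\qquad(n\ge2).
\end{equation}

\subsection{Tamagawa numbers}\label{S:Tam}

Let $T$, $V$, $D$, $a$, $b$ be as in the introduction. The hypotheses are the following.

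\hyp{H.FL} $b-a\le p-1$.

\hyp{H.eigen} The $\Qp$-linear map $\vp$ on $\Dcris(V)$ has no eigenvalue in $p^{\ZZ}$.

\hyp{H.tor} The Pontryagin dual of $T$ has no non-zero $G_{F_\infty}$-invariant element.

\smallskip
Let $L_n=R_n\otimes_{\Zp}D/\Fil^0D$. By (H.eigen), the Bloch--Kato exponential is an isomorphism from $L_n[1/p]$ to $H^1_f(F_n,V)$. Let $H_n\subset L_n[1/p]$ be the lattice corresponding to the image of $H^1_f(F_n,T)$. With our convention on torsion, the Tamagawa number is
\begin{equation}\label{eq:Tam}
\Tam_{F_n,\omega_n}(T)=\frac{(H_n:L_n)}{\det_{\Qp}(1-\vp|\Dcris(V))_{(p)}}.
\end{equation}

We shall work with the Tate dual, and write
\[
T'=T^*(1),\qquad h=1-a,\qquad N=\NN(T'),\qquad D'=N/\pi N,\qquad W=\Fil^0D'.
\]
The weights of $T'$ lie in $[1-b,h]$, and $1\le h\le p-1$ by (H.FL). The canonical pairing followed by $\Tr_{F/\Qp}$ makes $D'$ the $\Zp$-dual of $D$, and $W$ the $\Zp$-dual of $D/\Fil^0D$. Thus $W$ has rank $d'$. The adjoint of $\vp$ is $p^{-1}\vp^{-1}$, so \eqref{eq:constants} gives
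\begin{equation}\label{eq:adjoint}
p^{s_2}D'\subset(1-p^{-1}\vp^{-1})D'.
\end{equation}
Tensor products with $W$ are taken over $\Zp$.

\section{Solutions of the equation $\psi(y)=y$}\label{S:psi}

In this section we construct elements of the $\Zp$-modules
\[
Y_n=\theta_n(N^{\psi=1})\subset R_n[1/p]\otimes W\qquad(n\ge1).
\]

\subsection{Two lemmas on Wach modules}

For $k\ge0$, put $M_k=A\vp^k(\pi^hN)$. By (W2) and \eqref{eq:theta},
\begin{equation}\label{eq:M}
\vp(M_k)\subset M_{k+1}\subset M_k\subset N,\qquad\theta_k(M_k)=0.
\end{equation}

\begin{lem}\label{lem:bijective}
The map $1-\vp$ is bijective on $M_k$.
\end{lem}
\begin{proof}
It suffices to prove this for $M=M_k/p$. As $M_k$ is spanned by a basis of $\DD(T')$, the module $M$ embeds in $\DD(T')/p$. By (H.tor), $(\DD(T')/p)^{\vp=1}=(T'/p)^{G_{F_\infty}}=0$, so $1-\vp$ is injective on $M$. On $\pi M$ it has the inverse $\sum_{i\ge0}\vp^i$. It is therefore injective, hence bijective, on the finite group $M/\pi M$. The lemma follows.
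\end{proof}

Choose a topological generator $\gamma$ of the whole group $\Gamma$, put $c=\chi(\gamma)$ and define
\[
\Pi=\prod_{j=1}^{h-1}\frac{\gamma-c^j}{1-c^j}.
\]
The denominators are units, because $c$ is a primitive root modulo $p$ and $h\le p-1$. So $\Pi\in\Zp[\Gamma]$. Since $\gamma$ acts on $\pi^jN/\pi^{j+1}N$ as $c^j$, the operator $\Pi$ is the identity on $N/\pi N$, and
\begin{equation}\label{eq:Pi}
\Pi(\pi N)\subset\pi^hN=M_0.
\end{equation}

\begin{lem}\label{lem:lift}
Every $v\in W$ has a lift $x\in N$ such that $\vp(x)\in N$.
\end{lem}
\begin{proof}
Take a lift $x_1\in N$ and, by (W3), a lift $x_2\in N[1/p]$ with $\vp(x_2)\in N[1/p]$. Then $x=\Pi x_1\in N$ lifts $v$, and $x-\Pi x_2\in M_0[1/p]$ by \eqref{eq:Pi}. As $M_0$ is stable under $\vp$, we get $\vp(x)\in N[1/p]\cap\DD(T')=N$.
\end{proof}

\subsection{Construction of solutions}

\begin{prop}\label{prop:high}
If $n\ge2$, then $Y_n$ contains $\varpi^hR_n^0\otimes W$.
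\end{prop}
\begin{proof}
Let $v\in W$, let $x$ be a lift as in Lemma~\ref{lem:lift} and let $j$ be prime to $p$. By Lemma~\ref{lem:bijective}, we may define elements of $M_{n-1}$ by
\begin{equation}\label{eq:y}
g=(1+\pi)^j\vp^{n-1}(\pi^h\vp(x)),\qquad y=(1-\vp)^{-1}g.
\end{equation}
Since $n\ge2$, we have $\psi(g)=0$. Applying $\psi$ to $y=g+\vp(y)$ gives $\psi(y)=y$. Applying $\theta_n$, and using \eqref{eq:M} and \eqref{eq:theta}, gives
\[
\theta_n(y)=\theta_n(g)=\zeta_{p^n}^j\varpi^h\otimes v.
\]
These elements span $\varpi^hR_n^0\otimes W$.
\end{proof}

The first level needs a separate argument. It affects only the constant term of the exponent in \eqref{eq:main}.

\begin{prop}\label{prop:low}
The module $Y_1$ contains $S\otimes W$ for a lattice $S\subset R_1$ of index $p^{h-1+b+s_2}$.
\end{prop}
\begin{proof}
Take $S=\Pi(p^{b+s_2}\Zp\oplus R_1^0)$. The conjugates of $\zeta_p$ form a basis of $R_1$, so $R_1\cong\Zp[\gamma]/(\gamma^{p-1}-1)$. For $1\le j\le h-1$, the cokernel of $\gamma-c^j$ on $R_1$ is therefore $\Zp/(c^{j(p-1)}-1)=\ZZ/p$. Hence $S$ has the stated index.

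Let $v\in W$ and let $x$ be a lift as in Lemma~\ref{lem:lift}. Let $f$ be either $(1+\pi)^j-(1+\pi)$ with $1<j<p$, or the constant $p^{b+s_2}$. We must show that $\Pi(f(\zeta_p-1))\otimes v\in Y_1$. Consider
\[
w=f\vp(x)+q^bz\in N,
\]
where $z\in N$ is to be chosen. By (W2), $u=q^bz$ is a sum of terms $qf_i\vp(z_i)$ with $f_i\in A$ and $z_i\in N$. Now $q$ vanishes at $\eta-1$ for every $\eta\ne1$ in $\mu_p$. So \eqref{eq:theta} gives $\theta_1(u)=0$, and \eqref{eq:psi} shows that $\psi(u)\in N$ satisfies $\overline{\vp\psi(u)}=p^{-1}\bar u$. It follows that $\theta_1(w)=f(\zeta_p-1)\otimes v$, that $(\psi-1)w\in N$, and that
\[
\overline{(\psi-1)w}=\psi(f)(0)\,v-f(0)\,\vp(v)-p^b(1-p^{-1}\vp^{-1})\bar z.
\]
We choose $z$ so that this vanishes. For $f$ of the first kind, $z=0$ will do. For $f=p^{b+s_2}$, a suitable $z$ exists by \eqref{eq:adjoint}, since $v-\vp(v)\in D'$.

By \eqref{eq:Pi} and Lemma~\ref{lem:bijective}, we can now write $(\psi-1)\Pi w=(\vp-1)m$ with $m\in M_0$. Then $y=\Pi w+\vp(m)$ lies in $N^{\psi=1}$, and $\theta_1(y)=\Pi\theta_1(w)$ by \eqref{eq:M}.
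\end{proof}

\section{The upper bounds}\label{S:bound}

\begin{lem}\label{lem:dual}
Let $E_n=p^n\exp^*H^1(F_n,T')$. Then $E_n$ is a lattice in $R_n[1/p]\otimes W$ containing $Y_n$, and
\[
(H_n:L_n)=(\varpi R_n\otimes W:E_n).
\]
\end{lem}
\begin{proof}
The inclusion follows from Theorem~\ref{thm:CC}. By local Tate duality, a class in $H^1(F_n,V)$ comes from $H^1(F_n,T)$ if and only if it pairs integrally with $H^1(F_n,T')$. Since $\exp^*$ is the transpose of $\exp$, the dual lattice of $H_n$ under the trace pairing is $p^{-n}E_n$. The dual lattice of $L_n$ is $p^{-n}\varpi R_n\otimes W$, and passing to duals reverses indices.
\end{proof}

\begin{theorem}\label{thm:main}
For all $n\ge1$ we have $(H_n:L_n)\le p^{(|a|p^{n-1}+b-1+s_2)d'}$. In other words, \eqref{eq:main} holds.
\end{theorem}
\begin{proof}
Put $X_n=\varpi^hR_n\otimes W$. By Proposition~\ref{prop:low}, $Y_1$ is a lattice and $(X_1:Y_1)\le p^{(b-1+s_2)d'}$.

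For $n\ge2$, the map $p^{-1}\Tr_{F_n/F_{n-1}}$ sends $X_n$ onto $X_{n-1}$, with kernel $\varpi^hR_n^0\otimes W$. It sends $Y_n$ onto $Y_{n-1}$ by \eqref{eq:trace}, with a kernel that contains $\varpi^hR_n^0\otimes W$ by Proposition~\ref{prop:high}. So by induction $Y_n$ is a lattice and $(X_n:Y_n)\le(X_{n-1}:Y_{n-1})$. Lemma~\ref{lem:dual} now gives
\[
(H_n:L_n)\le(\varpi R_n\otimes W:X_n)\,(X_n:Y_n)\le p^{(h-1)p^{n-1}d'}\,p^{(b-1+s_2)d'},
\]
and $h-1=|a|$.
\end{proof}

\begin{corollary}\label{cor:Lei}
If $s_1\ge1$ or $|a|\le r$, then \eqref{eq:Lei} holds for all $n\ge1$.
\end{corollary}
\begin{proof}
We compare the exponents in \eqref{eq:main} and \eqref{eq:Lei}. Clearly $s_2\le s_2(p-1)$. If $s_1\ge1$, then (H.FL) gives
\[
|a|p^{n-1}+b-1\le(b-a-1)p^{n-1}\le s_1[F_n:F].
\]
Suppose that $s_1=0$ and $|a|\le r$. Under (H.FL), the lattice $D$ is strongly divisible, that is, $\vp^{-1}D=\sum_ip^{-i}\Fil^iD$ (see \cite[Th\'eor\`eme~3]{Wach} or \cite[\S I.2]{Ber02}). The inclusion $p^rD\subset\vp^{-1}D$ therefore says that all the weights are at most $r$. We may then apply Theorem~\ref{thm:main} with $b=r$, and $|a|p^{n-1}+r-1\le r(p^{n-1}+p-2)$.
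\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses (H.FL) only through $|a|\le p-2$, and (H.eigen) only through the invertibility of $1-\vp$. When $a=0$, the theorem bounds the Tamagawa numbers from above independently of $n$.
\end{remark}

\section{Comparison with Lei's results}\label{S:compare}

\subsection{The case $s_1=0$ and $|a|>r$}\label{S:example}

We show that the condition in Corollary~\ref{cor:Lei} cannot be removed. Let $F=\Qp$, $p\ge5$ and $3\le h\le p-1$. There is a crystalline lattice $T'$ with weights $0$ and $h$ whose Wach module $N$ has a basis $x_1,x_2$ with
\[
\vp(x_1)=x_2,\qquad\vp(x_2)=-q^{-h}x_1,
\]
and for which $W=\Zp\bar x_1$. It is the $h$-th Tate twist of the lattice with Wach module $\mathbf{N}_{h+1,0}$ in \cite[\S3]{BLZ}. Since $p+1\nmid h$, the reduction $T'/p$ is absolutely irreducible \cite[\S4.1]{BLZ}.

Let $T=(T')^*(1)$, so that $a=1-h$, $b=1$, $d'=1$ and (H.FL) holds. As $\Gamma$ is abelian, neither $T/p$ nor $T'/p$ has non-zero $G_{F_\infty}$-invariants. Thus (H.tor) holds and $H^1(F_n,T)$ is torsion-free. On the basis $v_1,v_2$ of $D$ dual to $\bar x_1,\bar x_2$ we have
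\[
\vp(v_1)=p^{-1}v_2,\qquad\vp(v_2)=-p^{h-1}v_1,\qquad(1-\vp)^{-1}=\frac{1+\vp}{1+p^{h-2}}.
\]
So (H.eigen) holds, $\det(1-\vp)$ is a unit, and \eqref{eq:constants} is satisfied by $r=1$, $s_1=0$, $s_2=1$.

\begin{prop}\label{prop:example}
For this representation and all $n\ge2$,
\[
\ord_p\Tam_{F_n,\omega_n}(T)\ge(|a|-1)p^{n-1}+(p-h)p^{n-2}.
\]
\end{prop}
\begin{proof}
The corestriction maps between the groups $H^1(F_n,T')$ are surjective. Indeed, they are dual to the restriction maps for $V/T$, which are injective because $(V/T)^{G_{F_\infty}}=0$. Moreover, $\DD(T')^{\psi=1}\subset N$, since $T'[1/p]$ has non-negative weights and no quotient isomorphic to $\Qp$ \cite[Theorem~A.3]{Ber03}. Hence $E_n\subset\theta_n(N)$ by Theorem~\ref{thm:CC}.

We have $N\subset A\vp(N)$, $x_1=-q^h\vp^2(x_1)$ and $x_2=-\vp(q)^h\vp^2(x_2)$. Therefore
\[
N\subset A\vp^{n-2}(N)=A\,\vp^{n-2}(q)^h\vp^n(x_1)+A\,\vp^{n-1}(q)^h\vp^n(x_2).
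\]
At $\pi=\zeta_{p^n}-1$, the series $\vp^{n-1}(q)$ vanishes and $\vp^{n-2}(q)$ takes the value $\lambda=\varpi/(\zeta_{p^2}-1)$, of valuation $1/p$. So $E_n\subset\lambda^hR_n\otimes W$ by \eqref{eq:theta}. By Lemma~\ref{lem:dual},
\[
\ord_p(H_n:L_n)\ge h(p-1)p^{n-2}-p^{n-1}=(h-2)p^{n-1}+(p-h)p^{n-2}.\qedhere
\]
\end{proof}

For instance, if $p=5$ and $h=n=3$, the Tamagawa number is at least $5^{35}$, whereas the right-hand side of \eqref{eq:Lei} is $5^{32}$. More generally, let $a$, $b$, $r$ be any values allowed by the hypotheses with $|a|>r$. The above $T$, for $h=1-a$, has weights in $[a,b]$ and satisfies \eqref{eq:constants} with this $r$ and $s_1=0$. It violates \eqref{eq:Lei} for large $n$. The proposition also shows that, for $|a|\ge2$, the coefficient $|a|$ in \eqref{eq:main} cannot be replaced by $|a|-1$.

\begin{remark}
The discrepancy can be traced to the proof of \cite[Proposition~4.11]{Lei}. There, $\vp^n$ is moved past the twisting element $t^me_{-m}$ without the resulting factor $p^{mn}$, and the proposition is later applied with $m=|a|$.
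\end{remark}

\subsection{Modular forms}

Let $f=\sum a_iq^i$ be a newform of even weight $k<p$, level prime to $p$ and character $\varepsilon$. As in \cite[\S6.1]{Lei}, assume that $\varepsilon(p)=1$ and $\ord_p(a_p)\ge k/2$. Let $E/\Qp$ be the field generated by the $a_i$, let $e=[E:\Qp]$, and let $T=T_f(k/2)$ be a stable $\calO_E$-lattice in the central twist of Deligne's representation, restricted to $G_{\Qp}$.

Here $a=1-k/2$, $b=k/2$ and $d'=e$, so (H.FL) holds. The residual representation is absolutely irreducible \cite[\S4]{BLZ}, which gives (H.tor). Put $u=a_p/p^{k/2}\in\calO_E$. Then $\vp^2-u\vp+p^{-1}=0$ on $\Dcris(V)$. All slopes equal $-1/2$, so (H.eigen) holds and $\det_{\Qp}(1-\vp)_{(p)}=p^{-e}$. Since $\vp(D)\subset p^{-k/2}D$ and
\[
(1-\vp)^{-1}=\frac{p(\vp+1-u)}{1+p(1-u)},
\]
we may take $s_2=k/2-1$. Theorem~\ref{thm:main} gives
\[
\Tam_{F_n,\omega_n}(T_f(k/2))\le p^{((k/2-1)p^{n-1}+k-1)e}.
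\]
This implies the bound in \cite[\S6.1]{Lei}, whose exponent is
\[
\Big(\big((k/2-1)(p-1)+1\big)p^{n-1}+k(p-1)/2\Big)e.
\]

\appendix

\section{The torsion subgroup}\label{S:torsion}

The torsion subgroup of $H^1_f(F_n,T)$ is $H^0(F_n,V/T)$. So the Tamagawa number defined by the determinant of the whole group $H^1_f(F_n,T)$, as in \cite[\S1.4]{BB}, is \eqref{eq:Tam} multiplied by $\#H^0(F_n,V/T)$.

\begin{lem}
We have $\#H^0(F_\infty,V/T)\le p^\tau$, where
\[
\tau=\sum_{j=a}^b\ord_p\det{}_{\Qp}\big(p^{-a}(p^j-\vp^{-1})\,|\,\Dcris(V)\big)<\infty.
\]
\end{lem}
\begin{proof}
The sum is finite by (H.eigen). After a Tate twist we may assume that $a=0$. We bound the order of $(\DD(T)/p^k)^{\vp=1}$ for each $k$. By (W2), in a basis of $\NN(T)$ the equation $\vp(x)=x$ reads $\vp(X)=QX$, where $Q$ is a matrix over $A$ and $X$ is a column over $(\calO_F/p^k)((\pi))$.

A solution has no pole. Otherwise, after multiplying it by a power of $p$, we may assume that its polar part is non-zero and killed by $p$. Then $\vp$ multiplies the order of the pole by $p$, while $Q$ does not increase it.

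If $\pi^j$ divides a solution, its coefficient $X_j$ of $\pi^j$ satisfies $(p^j-\sigma^{-1}Q(0))X_j=0$. As $\sigma^{-1}Q(0)$ is the map $\vp^{-1}$ on $D$, there are at most $\det(p^j-\vp^{-1})_{(p)}$ possibilities for $X_j$. Finally, a solution divisible by $\pi^{b+1}$ is zero, because $\vp$ is topologically nilpotent on $\pi^{b+1}\NN(T)/p^k$ by (W2).
\end{proof}

Consequently, if $d'\ge1$, then Theorem~\ref{thm:main} and Corollary~\ref{cor:Lei} hold with the torsion counted once $s_2$ is replaced by $s_2+\tau$.

\begin{remark}
Some such change is necessary. Let $F=\Qp$, and let $\eta_1,\eta_2$ be the unramified characters sending Frobenius to $1+p$ and $-1$ respectively. A generator of $H^1(\Qp,\Zp(\chi\eta_1\eta_2))\cong\Zp$ defines a crystalline extension $T_0$ of $\Zp(\eta_2\chi^{-1})$ by $\Zp(\eta_1)$. By inflation--restriction, $T_0/p$ is non-split over $F_\infty$. So $T_0$ satisfies (H.tor), although $T_0/p$ has a trivial subrepresentation. The lattices $T=\Zp(\eta_2\chi)\oplus T_0^{\oplus k}$, $k\ge1$, satisfy all three hypotheses, with the same $d'$, $r$, $s_1$, $s_2$ and $(H_n:L_n)$. However, $\#H^0(F_n,V/T)\ge p^k$.
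\end{remark}

\end{document}
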